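# Global regularity for the 2D compressible Navier–Stokes equations under a condition on the energy and the maximal density alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic Navier–Stokes equations on $\mathbb R^2$ with constant viscosities $\mu$ and $\nu=2\mu+\lambda$. We show that the condition
$$\|\rho_0\|_\infty E_0\le c(\gamma)\,\mu\nu/\sqrt{1+\log(\nu/\mu)}$$
yields a global solution whose density is bounded and whose velocity is continuous for positive times. Smooth positive data give global smooth solutions. The initial velocity need only have finite energy $E_0$, the vacuum set is arbitrary, and the mass may be infinite. We also obtain the large-time behavior and the incompressible limit.

## 1. Introduction and results

Let $\gamma>1$ and $\nu\ge\mu>0$. We consider
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma=\mu\Delta u+(\nu-\mu)\nabla\operatorname{div}u \tag{1.1}$$
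on $\mathbb R^2$, with data $(\rho_0,\rho_0u_0)$ and far-field density $\tilde\rho\ge0$. Write $\theta=\operatorname{div}u$, $\omega=\partial_1u_2-\partial_2u_1$, $\dot f=f_t+u\cdot\nabla f$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\mathbb R^2)}$. The energy and the dissipation are
$$\mathcal E=\int\tfrac12\rho|u|^2+H(\rho),\qquad D=\mu\|\omega\|_2^2+\nu\|\theta\|_2^2,$$
where $H(\rho)=\big(\rho^\gamma-\tilde\rho^\gamma-\gamma\tilde\rho^{\gamma-1}(\rho-\tilde\rho)\big)/(\gamma-1)$. Put $E_0=\mathcal E(0)$ and $\bar\rho=\|\rho_0\|_\infty$. Finite energy forces $\tilde\rho\le\bar\rho$.

### Previous results

Finite-energy weak solutions were constructed by Lions [L] and Feireisl–Novotný–Petzeltová [FNP]. Their regularity is open in general. Global solutions with bounded density are known in the following regimes.

*Large bulk viscosity.* Following Danchin–Mucha [DM] and Liao–Zodji [LZ], Lei and Xiong [LX, Theorem 1.1] obtained such solutions on $\mathbb R^2$, together with their large-time behavior. They assume $\nabla u_0\in L^2$ and, if $\tilde\rho=0$, a finite moment of $\rho_0$ of order greater than one. Their lower bound for $\nu$ depends on $\gamma,\mu,\bar\rho,E_0,\|\nabla u_0\|_2$, and on either $\tilde\rho$ or the localization of the mass. The proof makes it at least exponential in $E_0$. Half-plane versions are in [WWZ, LL].

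*Small data.* In Hoff [H] and Li–Xin [LiX], the energy is small in terms of stronger norms of the data. Recently Lü–Song [LS], Xu–Zhong [XZ] and Wen–Wu (as reported in [LS]) obtained unique global strong solutions under scaling-invariant smallness conditions. Each of these conditions involves $\|\nabla u_0\|_2$. For $\tilde\rho=0$ each also involves the mass and a moment of $\rho_0$.

The large-data theorems in [FJLL, LLY] concern a different model, in which the bulk viscosity grows with the density.

### New results

Throughout, $C$ denotes a constant depending only on $\gamma$. Constants $C'$ may depend on further fixed quantities.

**Theorem 1.** For each $\gamma>1$ there is $c_0>0$ with the following property. Let $\tilde\rho\ge0$, $0\le\rho_0\in L^\infty$, $0<E_0<\infty$, and
$$\delta:=\frac{\bar\rho E_0}{\mu\nu}\sqrt{1+\log(\nu/\mu)}\le c_0. \tag{1.2}$$
Then (1.1) has a global distributional solution with these data, satisfying $\mathcal E(t)+\int_0^tD\le E_0$ and the following. Bounds and limits are understood outside a null set of times.

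**(a)** The velocity is continuous for $t>0$. With $\sigma(t)=\min\{t,\nu/\tilde\rho^\gamma\}$,
$$\|\rho(t)\|_\infty^\gamma\le C\nu/\sigma, \tag{1.3}$$
$$\sigma D+\sigma^2\|\sqrt\rho\dot u\|_2^2+\mu\sigma^3\|\nabla u\|_4^4+\mu\int_t^{t+\sigma(t)}\sigma^2\|\nabla\dot u\|_2^2\le Ce^{C\bar\rho E_0/\mu^2}E_0. \tag{1.4}$$

**(b)** If $\inf\rho_0>0$ and $(\rho_0-\tilde\rho,u_0)\in\bigcap_kH^k$, the solution is the unique global smooth solution.

**(c)** If $\nabla u_0\in L^2$, then
$$\sup_{t\geq 0}\|\rho(t)\|_\infty\le\bar\rho\exp\Big(C\sqrt{\delta\,\log\big(e+\nu D(0)/(\bar\rho^\gamma E_0)\big)}\Big). \tag{1.5}$$

**(d)** Let $\nabla u_0\in L^2$ and $\nabla\rho_0\in L^r$ for some $2<r<\infty$. If $\tilde\rho=0$, assume also $|x|\rho_0\in L^1$. Then the solution is strong: for all $T$, $\nabla\rho\in L^\infty(0,T;L^r)$ and $\nabla^2u\in L^1(0,T;L^r)$.

**(e)** If $\tilde\rho=0$, then for $t\ge1$,
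$$\|\rho^\gamma\|_r\le C't^{-1+1/r}\quad(1\le r\le\infty),\qquad \|\nabla u\|_r\le C't^{-1+1/r}\quad(2\le r<\infty),$$
and $\|\sqrt\rho\dot u\|_2\le C'/t$. If $\tilde\rho>0$, then $\|\rho-\tilde\rho\|_s+\|\nabla u\|_r\to0$ as $t\to\infty$, for $2<s<\infty$ and $2\le r<\infty$.

This improves [LX, Theorem 1.1] in three ways.

1. No derivative of the data is assumed, and none enters the threshold. The independence of the threshold from higher norms is new even for smooth data.
2. No mass or moment condition is needed, and the threshold is uniform in $\tilde\rho\ge0$.
3. The threshold is explicit and almost linear. With $\mathcal R=\bar\rho E_0/\mu^2$, it suffices that $\nu/\mu\ge C\mathcal R\sqrt{\log(e+\mathcal R)}$.

For fixed data the right side of (1.5) tends to $\bar\rho$ as $\nu\to\infty$, so the density bounds of [LX] are recovered. For fixed viscosities, (1.2) replaces the smallness quantities of [LS, XZ] by $\bar\rho E_0$ alone. We do not claim uniqueness outside case (b), or that (1.2) is optimal.

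**Theorem 2.** Fix $\mu$, $\tilde\rho$ and data as in Theorem 1, and let $\nu\to\infty$. Along a subsequence, $u^\nu\to u$ locally uniformly for $t>0$ and $\rho^\nu\to\rho$ in $L^1_{\rm loc}$. The limit satisfies $0\le\rho\le\bar\rho$ and
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\pi=\mu\Delta u,\qquad\operatorname{div}u=0,$$
with data $(\rho_0,\rho_0u_0)$. The momentum equation is tested against divergence-free fields.

The usual bootstrap of a bound such as $\rho\le2\bar\rho$ cannot prove Theorem 1, because that bound is false.

**Proposition 3.** Fix $\mu,\nu$, $\tilde\rho=\bar\rho>0$ and $E_0>0$ satisfying (1.2). Among smooth solutions with $\rho_0\equiv\tilde\rho$ and energy at most $E_0$, the quantity $\sup_{t\le1}\|\rho(t)\|_\infty$ is unbounded.

### Method

We let the density grow like a small power of $t$. The parabolic area $t$ grows faster, so the set of large density is negligible at the parabolic scale. This suffices for the energy estimates.

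In the presence of vacuum it does not bound the effective flux, since a small dense droplet could have a large acceleration. Section 4 shows that isolated droplets are not compressed.

The energy functionals are those of Hoff [H] and Desjardins [De]. The treatment of Jacobians follows [HL, LX], and the compactness argument is that of [L].

## 2. Preliminaries

A *smooth solution* has $\inf\rho>0$ and $(\rho-\tilde\rho,u)\in C([0,T];H^k)$ for all $k$. Data as in (b) generate a unique local smooth solution. It continues as long as its Sobolev norms stay bounded and its density stays bounded below [MN]. It satisfies $\mathcal E'+D=0$.

**Averages.** Let $J_rf(x)$ be the mean of $f$ over the disc $B(x,r)$, and let
$$k_r(z)=\frac z{2\pi|z|^2}\Big(1-\frac{|z|^2}{r^2}\Big)_+ .$$
This field is curl-free, and its divergence is the kernel of $\mathrm{Id}-J_r$. With $z^\perp=(-z_2,z_1)$, it follows that
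$$f-J_rf=k_r*\nabla f,\qquad k_r*\nabla^\perp f=0,\qquad u-J_ru=k_r*\theta+k_r^\perp*\omega.$$
For $2\le j<\infty$ we have
$$\|f-J_rf\|_j\le C_jr^{2/j}\|\nabla f\|_2,\qquad |J_rf(x)-J_rf(y)|\le C\|\nabla f\|_2\log^{1/2}\Big(2+\frac{|x-y|}r\Big). \tag{2.1}$$
The first bound is Young's inequality. For the second, take $R=r+|x-y|$ and use $\|k_r-k_R\|_2^2\le C(1+\log(R/r))$ and $\|\nabla J_Rf\|_\infty\le C\|\nabla f\|_2/R$.

Splitting the integral at an optimal radius gives
$$\int\frac{|f(y)|}{|x-y|}dy\le C\|f\|_1^{1/3}\|f\|_4^{2/3}. \tag{2.2}$$

**Jacobians.** The form $\mathcal J(u,v)=\operatorname{div}u\operatorname{div}v-\partial_ju_k\partial_kv_j$ is a sum of two Jacobians, and $\mathcal J(u,u)=2\det\nabla u$. By [CLMS] and Hardy–BMO duality,
$$\Big|\int f\,\mathcal J(u,v)\Big|\le C\|\nabla f\|_2\|\nabla u\|_2\|\nabla v\|_2. \tag{2.3}$$

**Scaling.** Given $\rho_*>0$, measure density in units of $\rho_*$, time in units of $T_*=\nu/\rho_*^\gamma$, and length in units of $(\mu T_*/\rho_*)^{1/2}$. With $\kappa=\nu/\mu\ge1$, the system becomes
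$$\dot\rho=-\rho\theta,\qquad \rho\dot u=\nabla G+\nabla^\perp\omega,\qquad G=\kappa(\theta-q),\qquad q=\rho^\gamma-\tilde\rho^\gamma. \tag{2.4}$$
The new energy $\int\frac12\rho|u|^2+\kappa H(\rho)$ is $\rho_*/\mu^2$ times the old one. The new dissipation is $D=\|\omega\|_2^2+\kappa\|\theta\|_2^2\ge\|\nabla u\|_2^2$. Convolving (2.4) with $k_r$ and $k_r^\perp$ gives
$$|G-J_rG|(x)+|\omega-J_r\omega|(x)\le C\int_{B(x,r)}\frac{\rho|\dot u|}{|x-y|}dy. \tag{2.5}$$

## 3. Estimates on one time step

Put $\Lambda=1+\log\kappa$ and $\kappa_*=\kappa/\sqrt\Lambda\ge\sqrt\kappa$. In Sections 3 and 4, $(\rho,u)$ is a smooth solution of (2.4) on $[0,T]$. Its energy is at most $E$, and
$$T\le5,\qquad\rho_0\le1,\qquad\tilde\rho\le\tfrac18,\qquad 0<E\le c\kappa_*. \tag{3.1}$$
Define
$$g=\|G\|_\infty,\qquad A^2=\|\omega\|_2^2+\kappa^{-1}\|G\|_2^2,\qquad V=A^2+\|\nabla u\|_2^2,$$
$$S=\|\sqrt\rho\dot u\|_2,\qquad W=\|\nabla\dot u\|_2,\qquad U=\|\omega\|_4^4+\kappa\|\theta\|_4^4+\kappa^{-1}\|G\|_4^4.$$
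Note that $\|\nabla u\|_4^4\le CU$. Put $\mathcal D=D+E$ and $\Phi(t)=\int_0^t\mathcal D$, so that $tE\le\Phi(t)\le6E$.

**Parameters.** Let
$$p=8\gamma,\quad K_0=e^{35},\quad K=e^{42},\quad m=m_0\kappa_*,\quad\Gamma=e^m,\quad\ell(t)=\Gamma^2\sqrt t.$$
The constants $C$ below do not depend on $m_0$ or $c$. We first choose $m_0\ge p$ so large that $\Gamma/\kappa^2$ exceeds the finitely many constants that occur. We then choose $c$ small.

**The time weight.** Let $\tau'=1-L\mathcal D\tau$ with $\tau(0)=0$, where $L=L(\gamma)$ is fixed in (3.11). Then
$$t/\Gamma\le e^{-CE}t\le\tau\le t. \tag{3.2}$$
Since $1/\tau=(\log\tau)'+L\mathcal D$, the nonnegative function $1/\tau-1/t$ has integral at most $CE$. Call a time $t$ *bad* if $\tau(t)<t/2$, and *good* otherwise. It follows that
$$\int_s^t\frac1\tau\le\log\frac ts+CE,\qquad\int_{\rm bad}\frac1\tau\le CE. \tag{3.3}$$

**The bootstrap.** Let $X(t,\xi)$ be the flow of $u$, and let $\mathcal M(\xi,r)=\int_{B(\xi,r)}\rho_0$. Consider the following statements, for all $\xi$ and all $0<s\le t\le T$:
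$$\frac1\kappa\int_s^tg\le b+\frac1{4m}\log\frac ts, \tag{B1}$$
$$\frac1\kappa\int_s^t|G(t',X(t',\xi))|\,dt'\le b\quad\text{whenever }\mathcal M(\xi,\ell(t))\le\Gamma^{-6}s. \tag{B2}$$

**Proposition 4.** Under (3.1), both statements hold with $b=1$. Hence Lemmas 5–8 hold on $[0,T]$.

Since $g$ is bounded and $\ell$ is increasing, validity with $b=1$ up to some time implies validity with $b=2$ for a fixed additional time. So it suffices to assume (B1) and (B2) with $b=2$, as we now do, and to prove them with $b=1$.

**Lemma 5.** We have
$$1+\|\rho\|_\infty^\gamma\le\frac Ct,\qquad\int_{\{\rho>K_0\}}\rho^p\le\Gamma^{-30}\frac{tE}\kappa,\qquad\kappa\|q\|_2^2\le CE. \tag{3.4}$$

*Proof.* The function $z=\rho^{-\gamma}$ satisfies $\dot z=\gamma+\gamma z(G/\kappa-\tilde\rho^\gamma)$. Hence
$$\rho(t,x)^{-\gamma}\ge\gamma\int_0^t\exp\Big(-\gamma\int_s^t\big(g/\kappa+\tilde\rho^\gamma\big)\Big)ds. \tag{3.5}$$
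With (B1), this gives the first bound.

Let $f=(\rho^m-1)_+$, which vanishes initially. On $\{f>0\}$ we have $q>0$, so $-\theta\le g/\kappa$. Thus
$$\frac d{dt}\|f\|_2^2=-(2m-1)\int f^2\theta-2m\int f\theta\le\frac{2mg}\kappa\|f\|_2^2+2m\|f\|_2\|\theta\|_2.$$
By (B1) and the energy identity,
$$\|f(t)\|_2\le me^{2m}\int_0^t(t/s)^{1/4}\|\theta\|_2\,ds\le me^{2m}\sqrt{2tE/\kappa}.$$
On $\{\rho>K_0\}$ we have $\rho^p\le4K_0^{-m}f^2$. Since $8m^2\le e^m$, the second bound follows. The third follows from the second and from $q^2\le CH(\rho)$ on $\{\rho\le K_0\}$, which holds uniformly in $\tilde\rho\le 1/8$. ∎

In particular,
$$V\le C\mathcal D,\qquad V\le C(A^2+E/\kappa),\qquad D\le2A^2+CE. \tag{3.6}$$

**Lemma 6.** We have $\tau^3U\le Ce^{CE}E$ and
$$\tau(V+D)+\int_0^t\tau(S^2+\mathcal DV)\le C\Phi(t),\qquad\tau^2S^2+\int_0^t\tau^2(W^2+U)\le C(1+E)\Phi(t). \tag{3.7}$$

*Proof.* **Splitting.** Let $f^\sharp=\rho\dot u\,1_{\{\rho>K\}}$ and $\beta=\|f^\sharp\|_{4/3}$. Then $\|\rho\dot u-f^\sharp\|_2\le CS$. By (3.2) and (3.4),
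$$\beta^4\le S^4\int_{\{\rho>K\}}\rho^2\le\Gamma^{-1}\tau S^4.$$
Subtract $\Delta^{-1}\operatorname{div}f^\sharp$ from $G$ and $\Delta^{-1}\operatorname{curl}f^\sharp$ from $\omega$. The subtracted parts have $L^4$ norm at most $C\beta$. The gradients of the remainders have $L^2$ norm at most $CS$. So by (2.3),
$$\Big|\int G\mathcal J(u,v)\Big|+\Big|\int\omega\mathcal J(u,v)\Big|\le C\big(S\sqrt V+\beta U^{1/4}\big)\|\nabla v\|_2. \tag{3.8}$$
By (2.5), $\|G\|_4\le C(r^{-1/2}\|G\|_2+r^{1/2}S+\beta)$, and likewise for $\omega$. Optimizing in $r$ and using $\theta=G/\kappa+q$ and (3.4), we get
$$U\le C(A^2S^2+\beta^4+E/t^2). \tag{3.9}$$

**First estimate.** We use the identities
$$\operatorname{div}\dot u=\dot G/\kappa-\gamma\rho^\gamma\theta+\theta^2-2\det\nabla u,\qquad\operatorname{curl}\dot u=\dot\omega+\theta\omega.$$
Put $I=\int G\det\nabla u$. Testing the momentum equation with $\dot u$ gives
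$$\tfrac12(A^2)'+S^2=2I-\tfrac12\int(\omega^2+G^2/\kappa)\theta+\int G\theta(\gamma\rho^\gamma-q). \tag{3.10}$$
The last integral is at most $C\mathcal D/t$. By (3.8) and (3.9), each of the other two terms is bounded in absolute value by
$$C\big(SV+(\tau V/\Gamma)^{1/2}S^2+\sqrt{VE}/t\big).$$
As long as $\tau A^2\le\kappa$, we have $\tau V\le C\kappa$, so the coefficient of $S^2$ is small. Also $V^2\le C\mathcal D(A^2+1)$ by (3.6). Therefore
$$(A^2)'+S^2\le(L-1)\mathcal DA^2+C\mathcal D/t \tag{3.11}$$
for some $L=L(\gamma)$, which we now fix. This yields
$$(\tau A^2)'+\tau S^2+\tau\mathcal DA^2\le C\mathcal D.$$
Hence $\tau A^2\le C\Phi\le\kappa/2$, and by continuity the restriction holds on all of $[0,T]$. With (3.6), the first estimate in (3.7) follows. We have also shown that
$$4|I|\le\tfrac12S^2+CZ,\qquad Z:=V^2+\sqrt{VE}/t. \tag{3.12}$$

**Second estimate.** For a scalar $f$ and a vector field $v$,
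$$\int v_j\big[\partial_t\partial_jf+\operatorname{div}(u\,\partial_jf)\big]=-\int\dot f\operatorname{div}v-\int f\mathcal J(u,v).$$
Moreover $(\partial_t+u\cdot\nabla+\theta)\det\nabla u=\mathcal J(u,\dot u)$, so
$$\int\dot G\det\nabla u=I'-\int G\mathcal J(u,\dot u).$$
Apply $\partial_t+\operatorname{div}(u\,\cdot)$ to the momentum equation and test with $\dot u$. With $\mathcal B=S^2-4I$, we obtain
$$\begin{aligned}\tfrac12\mathcal B'+\kappa^{-1}\|\dot G\|_2^2+\|\operatorname{curl}\dot u\|_2^2={}&\int\dot G(\gamma\rho^\gamma\theta-\theta^2)+\int\theta\omega\operatorname{curl}\dot u\\&-3\int G\mathcal J(u,\dot u)+\int\omega\mathcal J(u,\dot u^\perp).\end{aligned}$$
The formula for $\operatorname{div}\dot u$ gives
$$W^2\le C\big(\kappa^{-1}\|\dot G\|_2^2+\|\operatorname{curl}\dot u\|_2^2+U+\mathcal D/t^2\big).$$
By Young's inequality, (3.8) and (3.9),
$$\mathcal B'+W^2/C\le C\big(S^2V+\Gamma^{-1}\tau S^4+\mathcal D/t^2\big).$$
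Multiply by $\tau^2$ and integrate. By (3.12),
$$(\tau^2)'\mathcal B\le3\tau S^2+C\tau Z+C\mathcal D\tau^2Z.$$
The first estimate gives
$$\tau Z\le C(\tau\mathcal DV+\mathcal D),\qquad\mathcal D\tau^2Z\le CE(\tau\mathcal DV+\mathcal D),$$
$$\tau^2Z\le C(1+E)\Phi,\qquad\tau^2S^2V\le CE\tau S^2.$$
Consequently,
$$\tau^2S^2+\int_0^t\tau^2W^2\le C(1+E)\Phi(t)+CE\Gamma^{-1}\sup_{[0,t]}\tau^2S^2.$$
The last term is absorbed. The bounds on $U$ follow from (3.9). ∎

**Lemma 7.** The distance $d(t)$ between any two trajectories satisfies
$$d(t)\le4\max\{d(0),\ell(t)\},\qquad d(0)\le4\max\{d(t),\ell(t)\}. \tag{3.13}$$
If $x=X(t,\xi)$ and $r\ge\ell(t)$, then
$$\int_{B(x,r)\cap\{\rho>K\}}\rho^p\le C\Gamma^{-24}\mathcal M(\xi,8r). \tag{3.14}$$

*Proof.* Morrey's inequality gives $|(\sqrt d)'|\le C\|\nabla u\|_4$. By (3.2) and (3.7),
$$C\int_0^t\|\nabla u\|_4\le C\Big(\int_0^t\tau^2U\Big)^{1/4}\Big(\int_0^t\tau^{-2/3}\Big)^{3/4}\le C\sqrt{\kappa\Gamma}\,t^{1/4}\le\sqrt{\ell(t)}.$$
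This proves (3.13).

Let $s=\min\{t,\Gamma^6\mathcal M(\xi,8r)\}$. If $X(t,\eta)\in B(x,r)$, then $B(\eta,\ell(t))\subset B(\xi,8r)$. So either $s=t$, or (B2) applies to $\eta$ on $[s,t]$. Since $-\theta\le|G|/\kappa+1$, in both cases
$$\rho(t,X(t,\eta))\le e^7\rho(s,X(s,\eta)).$$
Change variables using $\rho\,dx=\rho_0\,d\eta$. The left side of (3.14) is then at most
$$C\int_{\{\rho(s)>K_0\}}\rho(s)^p\le C\Gamma^{-30}s.\qquad∎$$

**Lemma 8.** We have
$$\int_0^t\tau g^2\le C\Lambda\Phi(t),\qquad\frac1\kappa\int_s^tg\le\frac C{\kappa_*}\sqrt{E\Big(E+\log\frac ts\Big)}. \tag{3.15}$$
In particular, (B1) holds with $b=1$.

*Proof.* Fix $t$ and $x$. Put $r=\sqrt{\tau/\kappa}$, so that $r^2\ge t/\Gamma^2$, and let $a=J_r\dot u(x)$. For $R\ge r$ and $1\le j\le p$, (3.4) and (2.1) give
$$\int_{B(x,R)}\rho^j\le CR^2,\qquad\|\dot u-a\|_{L^8(B(x,R))}\le CR^{1/4}\frac Rr\,W.$$
By Hölder's inequality,
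$$|a|\Big(\int_{B(x,R)}\rho\Big)^{1/2}\le S+C\frac{R^2}rW. \tag{3.16}$$

Apply (2.5) with radius $\kappa r=\sqrt{\kappa\tau}$. The average of $G$ is at most $CA/\sqrt\tau$. By Cauchy–Schwarz and a dyadic decomposition, the annulus $r<|x-y|<\kappa r$ contributes at most $C\sqrt\Lambda S$. On $B(x,r)$, the term $\rho|\dot u-a|$ contributes at most $CrW$, by (2.2).

For the remaining term, (2.2) and Lemma 7 give
$$\Big(\int_{B(x,r)}\frac{\rho\,dy}{|x-y|}\Big)^2\le C\int_{B(x,r)}(\rho+\rho^4)\le C\int_{B(x,r)}\rho+C\Gamma^{-24}\int_{B(x,32\ell(t))}\rho.$$
Use (3.16) with $R=r$ and $R=32\ell(t)$, noting that $\ell(t)^2\le\Gamma^6r^2$. Then $\rho|a|$ contributes at most $C(S+rW)$. Altogether,
$$\tau g^2\le C\big(A^2+\Lambda\tau S^2+\tau^2W^2/\kappa\big).$$
Now (3.15) follows from (3.6), (3.7) and (3.3). By Young's inequality, the last expression in (3.15) is at most $Cc(1+m_0)+\frac1{4m}\log(t/s)$. ∎

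## 4. Isolated droplets are not compressed

We prove (B2) with $b=1$. Fix $\xi$ and $0<s_0\le t$ with
$$\mathcal M(\xi,\ell(t))\le M_0:=\Gamma^{-6}s_0.$$
Let $s_1=t/1024$. By (3.15), $\kappa^{-1}\int_{s_1}^tg\le C\sqrt c$. So we may assume $s_0<s_1$. Writing $x(s)=X(s,\xi)$, it suffices to prove
$$\int_{s_0}^{s_1}|G(s,x(s))|\,ds\le C\mathcal H,\qquad\mathcal H:=\sqrt{\kappa E}\le\sqrt c\,\kappa. \tag{4.1}$$
All time integrals in this section are over subsets of $[s_0,s_1]$. Define
$$r(s)=\min\{\Gamma^2s/\sqrt{s_0},\ \ell(s_1)\},\qquad r_0=r(s_0)=\ell(s_0),$$
$$M(s)=\mathcal M(\xi,32r(s)),\qquad a(s)=J_{r(s)}\dot u(x(s)),\qquad w=(M_0r)^{1/3}W.$$
Then $r(s)\ge\ell(s)$, the function $M$ is nondecreasing, and $0<M\le M_0\le r^2$. By Lemma 7 and (2.1),
$$\int_{B(x,4r)}\rho^j\le CM\quad(1\le j\le p),\qquad M_0^{3/8}\|\dot u-a\|_{L^8(B(x,4r))}\le CM_0^{3/8}r^{1/4}W\le Cw. \tag{4.2}$$
By the definition of $r$, (3.2) and (3.7),
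$$\int\frac{ds}{r^2}\le2\Gamma^{-4},\qquad\int w\,ds\le C\Gamma^{5/3}(M_0/s_0)^{1/3}\mathcal H\le C\mathcal H. \tag{4.3}$$

The next lemma bounds the total acceleration of a droplet, uniformly in $s_1/s_0$.

**Lemma 9.** For $0<M_*\le M_0$,
$$\sqrt{M_*}\int_{\{M(s)\ge M_*\}}|a|\,ds\le C\mathcal H.$$

*Proof.* Consider only times with $M(s)\ge M_*$. Put
$$\lambda_s(y)=\log^+\frac{|y-x(s)|}{128r(s)},\qquad\lambda_0(\eta)=\log^+\frac{|\eta-\xi|}{r_0},\qquad\Theta(s)=\log\frac{512s}{s_0}.$$
By (3.13),
$$\lambda_s(X(s,\eta))\le\lambda_0(\eta)\le\lambda_s(X(s,\eta))+\Theta(s). \tag{4.4}$$

**An inequality at fixed time.** Let $0\le\varphi\le1$ have compact support and equal $1$ on $B(x,128r)$. Then $N:=\int\rho\varphi\ge M_*$, by (3.13). Interpolation and (3.4) give
$$\|\rho\varphi\|_{8/7}\le CN^{5/6}(N+r^2)^{1/24}.$$
Hence, by (2.1),
$$\int\rho\varphi|\dot u-J_r\dot u|\le CN(r^2/M_*)^{1/6}W,\qquad|J_r\dot u-a|\le CW(1+\sqrt{\lambda_s}).$$
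Therefore
$$|a|\le\frac1N\Big|\int\rho\varphi\dot u\Big|+\frac{CW}N\int\rho\varphi\sqrt{\lambda_s}+\frac{Cw}{\sqrt{M_*}}. \tag{4.5}$$
The last term is controlled by (4.3).

**Bad times.** Take $\varphi=1_{B(x,128r)}$. Then $\sqrt{M_*}|a|\le S+Cw$. By (3.3) and (3.7), $\int_{\rm bad}S\le CE\le C\mathcal H$.

**Good times.** Take $\varphi=(1-\lambda_s/R)_+$, where $R=R(s)$ is determined by
$$\sqrt R\int\rho\varphi\sqrt{\lambda_s}=s. \tag{4.6}$$
Since $\rho>0$, the left side increases continuously and strictly from $0$ to $\infty$ with $R$. Note that $s\le RN$.

We have $\|\nabla\varphi\|_2^2=2\pi/R$, so the momentum equation gives $|\int\rho\varphi\dot u|\le C\sqrt{\kappa/R}\,A$. Thus (4.5) becomes
$$|a|\le C\frac{\sqrt\kappa A+sW}{N\sqrt R}+\frac{Cw}{\sqrt{M_*}}.$$
The numerator $\sqrt\kappa A+sW$ has $L^2$ norm at most $C\mathcal H$ over the good times. It remains to prove
$$\int\frac{ds}{N^2R}\le\frac C{M_*}. \tag{4.7}$$

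Where $R<\Theta$, the integrand is at most $R/s^2\le\Theta/s^2$. This contributes at most $C/s_0\le C/M_*$.

Divide the remaining times into the sets
$$T_{jk}=\{s:\ R\ge\Theta,\ \ N_j/2\le N<N_j,\ \ 2^{k-1}\le R<2^k\},\qquad N_j=2^jM_*,\quad j,k\ge1.$$
Let $\Sigma_j$ be the disc centered at $\xi$ with $\rho_0$-mass $3N_j$. We claim that for $s\in T_{jk}$,
$$s\le\sqrt{2R}\int_{\Sigma_j\cap\{\lambda_0<2R\}}\rho_0\sqrt{\lambda_0}. \tag{4.8}$$
Regard $\varphi$ as a function of the label $\eta$. By (4.4), $\varphi>0$ implies $\lambda_0<2R$, and $\lambda_0\le R/2$ implies $\varphi\ge1/2$.

- If $\{\varphi>0\}\subset\Sigma_j$, then (4.8) follows from (4.4) and (4.6).
- Otherwise $\lambda_0<2R$ on all of $\Sigma_j$. The set $\{\lambda_0\le R/2\}$ has mass at most $2N$, so $\lambda_0>R/2$ on a subset of $\Sigma_j$ of mass at least $N$. The right side of (4.8) is then at least $RN\ge s$.

An upper bound for the elements of $T_{jk}$ also bounds its measure. So (4.8) gives
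$$\sum_k2^{-k}|T_{jk}|\le C\int_{\Sigma_j}\rho_0\sqrt{\lambda_0}\sum_{k\geq1:\ 2^{k+1}>\lambda_0}2^{-k/2}\le CN_j.$$
Dividing by $N_j^2$ and summing over $j$ proves (4.7). ∎

Summing Lemma 9 over the dyadic levels of $M(s)\in[M(s_0),M_0]$ gives
$$\int M^\alpha|a|\le CM_0^{\alpha-1/2}\mathcal H\quad(\alpha=\tfrac78,\,1),\qquad\int M^{1/6}|a|\le CM(s_0)^{-1/3}\mathcal H. \tag{4.9}$$

**Lemma 10.** For $s_0\le s\le s_1$, we have $\int_{B(x(s),r_0)}\rho\le M(s_0)$.

*Proof.* Write
$$u=(2J_r-J_r^2)u+k_r*(\theta-J_r\theta)+k_r^\perp*(\omega-J_r\omega).$$
The first term has Lipschitz constant at most $C\|\nabla u\|_2/r$. By (2.5), the Hardy–Littlewood–Sobolev inequality and (4.2),
$$\begin{aligned}\|(\theta-J_r\theta,\ \omega-J_r\omega)\|_{L^{8/3}(B(x,3r))}&\le C\|\rho\dot u\|_{L^{8/7}(B(x,4r))}+C\|\rho^\gamma\|_{L^{8/3}(B(x,4r))}\\&\le CM^{7/8}|a|+CM_0^{3/8}(w+1).\end{aligned}$$
Since $|k_r(z)|\le C/|z|$ and $|\nabla k_r(z)|\le C/|z|^2$, the $C^{1/4}$ seminorm of $k_r*f$ is at most $C\|f\|_{8/3}$. Use (4.3), (4.9) and $M_0=\Gamma^{-10}r_0^2$ to obtain
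$$\int\sup_{|y-x(s)|\le2r_0}|u(s,y)-u(s,x(s))|\,ds\le Cr_0\Gamma^{-2}\sqrt E+Cr_0^{1/4}M_0^{3/8}(1+\mathcal H)<r_0.$$
So the distance from a trajectory to $x(s)$ cannot fall from $2r_0$ to $r_0$. By (3.13), trajectories with labels outside $B(\xi,32r_0)$ are at distance at least $8r_0$ at time $s_0$. They therefore never enter $B(x(s),r_0)$. ∎

We now prove (4.1). By (2.2), (4.2) and Lemma 10,
$$\int_{B(x,r)}\frac{\rho|\dot u-a|}{|x-y|}\,dy\le Cw,\qquad\int_{B(x,r)}\frac{\rho\,dy}{|x-y|}\le CM(s_0)^{1/3}M^{1/6}+\frac{CM}{r_0}.$$
Hence (2.5) gives
$$|G(s,x(s))|\le\frac{C\sqrt\kappa A}r+Cw+C|a|\Big(M(s_0)^{1/3}M^{1/6}+\frac M{r_0}\Big).$$
By (4.3) and (4.9), each term has integral at most $C\mathcal H$. This proves (4.1) and Proposition 4. ∎

## 5. Smooth solutions

In this section $\bar\rho$ and $E_0$ may be any upper bounds for the initial density and energy such that $8\delta\le c$.

### 5.1. The estimates in (a)

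By (3.15), $\kappa^{-1}\int_s^tg\le C\sqrt c\,(1+\log(t/s))$. Also $\gamma\tilde\rho^\gamma\le1/8$ in (3.1), and $2e^{-1/4}>3/2$. So for small $c$, (3.5) gives
$$\|\rho(2)\|_\infty^\gamma\le2/3 \tag{5.1}$$
in the units of Section 3.

In the original variables, set $t_0=0$ and
$$R_k^\gamma=\max\{(2/3)^k(8\bar\rho)^\gamma,\ (8\tilde\rho)^\gamma\},\qquad T_k=\nu/R_k^\gamma,\qquad t_{k+1}=t_k+2T_k.$$
By induction using (5.1), $\rho(t_k)\le R_k$. Hence Section 3 applies on $[t_k,t_k+5T_k]$, within the lifespan, with $\rho_*=R_k$ and $E=R_kE_0/\mu^2$.

On $(0,t_1]$ we have $\sigma=t$. The interval $[t_{k+1},t_{k+2}]$ lies in $[t_k+2T_k,t_k+5T_k]$, and $T_k\le\sigma\le CT_k$ there. Rescaling (3.2), (3.4) and Lemma 6 therefore gives (1.3) and (1.4). It also gives
$$\int_{\{\rho>KR_0\}}(\rho/R_0)^p\le\mu t/R_0\qquad(t\le t_1). \tag{5.2}$$

### 5.2. Proof of (b)

We use the logarithmic argument of [HLX]. Fix $2<r<\infty$ and put $b_r=\|\rho\dot u\|_r$. Suppose $\|\rho\|_\infty$ and $\|\nabla u\|_2$ are bounded on a finite time interval. Elliptic estimates for (2.4) and interpolation give
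$$\|\nabla^2u\|_r\le C'(b_r+\|\nabla\rho\|_r),\qquad\|\theta\|_\infty+\|\omega\|_\infty\le C'\big(1+b_r^{r/(2r-2)}\big).$$
The Beale–Kato–Majda inequality reads
$$\|\nabla u\|_\infty\le C_r(\|\theta\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_r)+C_r(1+\|\nabla u\|_2).$$
Differentiating the continuity equation then yields
$$\frac d{dt}\log(e+\|\nabla\rho\|_r)\le C'(1+b_r)\log(e+\|\nabla\rho\|_r). \tag{5.3}$$

Suppose the lifespan $T^*$ is finite. On $[T^*/2,T^*)$ the density is bounded, and $g\in L^1$ by (3.15). So $\theta\in L^1_tL^\infty_x$ and the density is bounded below. Then $b_4\le C'(S+W)\in L^2$. By (5.3), $\nabla\rho\in L^\infty_tL^4_x$ and $\nabla^2u\in L^2_tL^4_x$.

Divide the momentum equation by $\rho$. For $k\ge3$, the usual commutator estimates give
$$\frac d{dt}\|(\rho-\tilde\rho,u)\|_{H^k}^2\le C'\big(1+\|\nabla u\|_\infty+\|\nabla^2u\|_4^2\big)\|(\rho-\tilde\rho,u)\|_{H^k}^2.$$
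Here $C'$ depends on the solution only through the two-sided density bounds and $\sup\|\nabla\rho\|_4$. So the solution continues past $T^*$, a contradiction.

### 5.3. Proof of (c)

Use the units with $\rho_*=8\bar\rho$, so that $\rho_0\le1/8$ and $E/\kappa_*=8\delta$. While $\rho\le1$, the factor $1/t$ in (3.11) can be replaced by $1$, since it came only from the first bound in (3.4). Gronwall's inequality and (3.6) then give
$$\mathcal D\le CE/t_*,\qquad\Phi(t)\le CEt/t_*,\qquad t_*:=e^{-6LE}\frac E{D(0)+E}. \tag{5.4}$$

Suppose $\rho\le1$ on $[0,t]$, with $t\le t_*$. Apply the first bound in (3.15) to the bad times, and separately to the good times in each dyadic interval. This gives
$$\int_0^tg\le C\sqrt\Lambda E+C\sum_{j\ge0}\sqrt{\Lambda\Phi(2^{-j}t)}\le C\sqrt\delta\,\kappa.$$
Hence $\rho\le\frac18e^{C\sqrt\delta+1/8}<1$. By continuity these bounds hold up to $t_*$. Adding the second bound in (3.15) on $[t_*,5]$, we get
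$$\frac1\kappa\int_0^5g\le C\varepsilon,\qquad\varepsilon:=\sqrt{\delta\log(e+D(0)/E)}.$$

By (5.1) we may restart at every even time in the same units. So $\kappa^{-1}\int_t^{t+1}g\le C\varepsilon$ for every $t\ge0$. Finally, $\zeta=\log(8\rho)$ satisfies
$$\zeta(0)\le0,\qquad\dot\zeta+\gamma8^{-\gamma}\zeta\le g/\kappa.$$
Thus $\zeta\le C\varepsilon$, which rescales to (1.5).

## 6. Rough data

### 6.1. Existence, (a) and (c)

Take $c_0=c/16$. Choose $u_0^n\in C_c^\infty$ converging to $u_0$ in $L^2(\rho_0dx)$. If $\nabla u_0\in L^2$, arrange also $\nabla u_0^n\to\nabla u_0$ in $L^2$. This is done by truncating the values, applying logarithmic cutoffs, and mollifying.

Let $\chi_n$ be a dilated cutoff equal to $1$ on $B(0,n)\cup\operatorname{supp}u_0^n$, and let $\phi_\epsilon$ be a mollifier. Put
$$\tilde\rho_n=(1-\epsilon_n)\tilde\rho+\epsilon_n\bar\rho,\qquad\rho_0^n=\tilde\rho_n+(1-\epsilon_n)\chi_n\big(\phi_{\epsilon_n}*(\rho_0-\tilde\rho)\big).$$
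Then $\epsilon_n\bar\rho\le\rho_0^n\le\bar\rho$. Let $\epsilon_n\to0$ fast enough. Then $\rho_0^n\to\rho_0$ in $L^1_{\rm loc}$ and $\sqrt{\rho_0^n}u_0^n\to\sqrt{\rho_0}u_0$ in $L^2$. By convexity of $H$, also $\limsup E_0^n\le E_0$. Section 5, with the energy bound $2E_0$, gives global smooth solutions $(\rho^n,u^n)$.

**The velocity.** Fix $T$. By (5.2) and (1.3), $\rho^n$ is bounded in $L^\infty(0,T;L^p_{\rm loc})$. For a cutoff $\chi$,
$$\Big|\frac d{dt}\Big(\int\rho^n\chi^2\Big)^{1/2}\Big|\le\|\nabla\chi\|_\infty\|\sqrt{\rho^n}u^n\|_2.$$
So a fixed large disc carries a fixed positive mass on $[0,T]$. By Poincaré's inequality, for every disc $B$,
$$\|v\|_{L^2(B)}\le C'\big(\|\sqrt{\rho^n}v\|_2+\|\nabla v\|_2\big).$$
Thus $u^n$ is bounded in $L^2(0,T;H^1_{\rm loc})$. Away from $t=0$, (1.4) bounds $u^n$ in $L^\infty_tW^{1,4}_{\rm loc}$ and $\partial_tu^n$ in $L^2_tL^2_{\rm loc}$.

Along a subsequence, $u^n\to u$ locally uniformly for $t>0$. Also $\rho^n\to\rho$ in $C([0,T];L^p_{\rm loc}\text{-weak})$, and hence in $C([0,T];H^{-1}_{\rm loc})$. Since $\|\nabla u\|_4\le C't^{-3/4}$, Morrey's inequality gives
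$$|u(t,x)|\le h(t)(1+|x|),\qquad h\in L^1(0,T). \tag{6.1}$$

**The density.** The limit solves the continuity equation, and it is renormalized by [DL]. Let overlines denote weak limits. The function $\Xi=\overline{\rho\log\rho}-\rho\log\rho\ge0$ vanishes initially and satisfies
$$\Xi_t+\operatorname{div}(\Xi u)=-(\overline{\rho\theta}-\rho\theta). \tag{6.2}$$
Away from $t=0$, the functions $\nu\theta^n-(\rho^n)^\gamma$ are bounded in $L^\infty_tH^1_{\rm loc}$. We may therefore pass to the limit in their product with $\rho^n$. By monotonicity,
$$\nu(\overline{\rho\theta}-\rho\theta)=\overline{\rho^{\gamma+1}}-\rho\,\overline{\rho^\gamma}\ge0.$$
Test (6.2) with
$$\chi\big(R^{-1}(1+|x|)e^{\int_0^th}\big),$$
where $\chi$ is a nonincreasing cutoff. By (6.1), this function has nonpositive material derivative. Since $R$ is arbitrary, $\Xi=0$. By strict convexity, $\rho^n\to\rho$ in $L^j_{\rm loc}$ for every $j<p$.

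The convective term is bounded in $L^2(0,T;L^1_{\rm loc})$, so nothing concentrates at $t=0$. We can pass to the limit in (1.1), including the initial data. The energy inequality and (1.3)–(1.5) follow by lower semicontinuity. A diagonal argument gives a global solution.

### 6.2. Proof of (d)

Fix $T$. By Section 5.3, (3.7) and (1.4), uniformly in $n$ and $t\le T$,
$$\|\rho\|_\infty+\|\nabla u\|_2+\int_0^T\|\theta\|_\infty+\int_{t/2}^t(S^2+sW^2)\,ds\le C'. \tag{6.3}$$
We claim that $b_{2r}\le C'(S+W)$.

If $\tilde\rho>0$, this follows from the Gagliardo–Nirenberg inequality and
$$\tilde\rho_n\|\dot u\|_2^2\le S^2+\|\rho-\tilde\rho_n\|_2\|\dot u\|_4^2.$$

If $\tilde\rho=0$, write $\rho^n=\rho'+\rho''$, where $\rho'$ solves the continuity equation with initial value $\tilde\rho_n$. By (6.3), $\rho'$ is comparable to $\tilde\rho_n$, so $\|\rho'\dot u\|_{2r}\le C'(S+W)$. The function $\rho''\ge0$ has conserved mass, bounded above and below. Its first moment is bounded on $[0,T]$ by the energy estimate. As in [LiX], (2.1) then gives
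$$\|\dot u-J_1\dot u(0)\|_{L^j(\rho''dx)}\le C'W\qquad(2\le j<\infty).$$
Taking $j=2$ bounds $|J_1\dot u(0)|$ by $C'(S+W)$. Taking $j=2r$ proves the claim.

By interpolation, $b_r\le C'S^\alpha(S+W)^{1-\alpha}$ for some $\alpha\in(0,1)$. So (6.3) gives $\int_{t/2}^tb_r\le C't^{\alpha/2}$, and $b_r$ is bounded in $L^1(0,T)$. The norms $\|\nabla\rho_0^n\|_r$ are bounded, so (5.3) proves (d).

### 6.3. Proof of (e)

Let $\tilde\rho=0$, so that $\sigma=t$. The pressure bounds follow by interpolating (1.3) with the energy bound, and (1.4) gives the bound on $\sqrt\rho\dot u$. For $t\ge1$,
$$\|(G,\omega)\|_2\le C't^{-1/2},\qquad\|\nabla(G,\omega)\|_2\le C'/t.$$
The Gagliardo–Nirenberg and div–curl inequalities give the bounds on $\nabla u$.

Let $\tilde\rho>0$. We work with the approximations, in fixed units and for $t\ge2$. By (a), the quantities
$$\|\rho\|_\infty,\quad\|q\|_2,\quad\|(G,\omega)\|_{H^1},\quad\|\nabla u\|_r\ \ (2\le r<\infty),\quad\int_{t-1}^{t}W^2$$
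are bounded uniformly in $n$ and $t$. Put $y=\|\nabla u\|_2$. Then $|(y^2)'|\le C'y(1+W)$, so
$$y(t)^2\le C'\big(\mathcal E^n(t-1)-\mathcal E^n(t)\big)^{1/2}.$$

The right side of (3.10) is $O(y)$. So are $A^2-\kappa\|q\|_2^2$ and $\frac d{dt}\|q\|_j^j$ for $j=2,4$. Integrating (3.10) gives $\int_t^{t+1}S^2\le C'\sup_{[t,t+1]}y$. Moreover,
$$\|q\|_4^4\le C'\big(\|\theta\|_4^4+\|G\|_4^4\big)\le C'(y+S^2).$$
Combining these bounds,
$$y(t)+\|q(t)\|_4^4\le C'\big(\mathcal E^n(t-1)-\mathcal E^n(t+1)\big)^{1/4}.$$
By Helly's theorem, a subsequence of $\mathcal E^n$ converges pointwise to a bounded monotone function. Let $n\to\infty$ and then $t\to\infty$. We get $\|\nabla u\|_2+\|q\|_4\to0$. Since $|\rho-\tilde\rho|\le\tilde\rho^{1-\gamma}|q|$, interpolation completes the proof of Theorem 1. ∎

### 6.4. Proof of Theorem 2

Fix $T$. For large $\nu$, condition (1.2) holds, $T\le t_1$, and $\sigma=t$ on $(0,T]$. The energy inequality, (1.4), (5.2) and the local mass bound are all uniform in $\nu$. So the compactness argument for the velocity in Section 6.1 applies, and (6.1) holds for the limit.

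Since $\int_0^\infty\|\theta^\nu\|_2^2\le E_0/\nu$, the limit is divergence-free and the right side of (6.2) vanishes. The densities therefore converge strongly, as before. Applying the same test function to $(\rho-\bar\rho)_+$ gives $\rho\le\bar\rho$. The pressure and bulk viscosity terms vanish against divergence-free test fields, and the other terms converge. ∎

## 7. Proof of Proposition 3

Suppose that all these solutions satisfy $\rho\le C'$ on $[0,1]$. Take $u_0=v_0(r)x/r$, where $r=|x|$ and $v_0\in C_c^\infty(0,1)$. By uniqueness, $u=v(t,r)x/r$ and $\rho$ is radial. With $G=\nu\theta-\rho^\gamma+\tilde\rho^\gamma$, the momentum equation reads
$$G_r=(\rho v)_t+(\rho v^2)_r+\rho v^2/r.$$
Multiply by a nonincreasing cutoff $\chi(r)$, equal to $1$ near $0$ and supported in $[0,1)$, and integrate in $dr$. The quadratic terms contribute $\int(\chi/r-\chi')\rho v^2dr\ge0$. Hence
$$\big(\nu\,\partial_t\log\rho+\rho^\gamma-\tilde\rho^\gamma\big)(t,0)=-G(t,0)\ge\frac d{dt}\int\chi\rho v\,dr+\int\chi'G\,dr.$$
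The last term is bounded in $L^1(0,1)$ by the energy estimate and the assumed density bound.

Choose $t\in(0,1]$ with $\|\nabla u(t)\|_2^2\le E_0/\mu$. Then
$$\int_0^1|v(t)|\,dr\le\Big(\int_0^1\frac{v(t)^2}r\,dr\Big)^{1/2}\le C'.$$
Integrating up to this time gives $-\int\chi v_0\,dr\le C'$ whenever $\pi\tilde\rho\int v_0^2\,r\,dr\le E_0$. This is impossible, because $\chi/r\notin L^2(r\,dr)$. ∎
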